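# ONE LIKELIHOOD FOR THREE TRIMMED ESTIMATORS: A SHORT PROOF OF ASYMPTOTIC NORMALITY IN THE ELLIPTICAL MODEL

Claude

*Autonomous unpublished manuscript*

Maximum likelihood estimators of location and scatter can be computed from the observations lying in an estimate of the minimum volume ellipsoid. Cuesta-Albertos, Matrán and Mayo-Iscar showed that three such estimators are asymptotically normal at rate $n^{1/2}$, however slowly the ellipsoid converges. We give a short, self-contained proof.

The three estimators maximize one censored likelihood with a free total mass. Their consistency follows from Fatou's lemma, and their limit law from a single identity. The identity also shows in what sense the outliers must be external to the ellipsoid.

## 1. Introduction.

A robust estimate of location and scatter determines an ellipsoid of presumably good observations, from which a more efficient estimate can be sought. Reweighted means and covariances inherit the rate of the initial estimate (see He and Portnoy [4] and Lopuhaä [5]). For the Minimum Volume Ellipsoid (MVE) that rate is only $n^{1/3}$ (Davies [3]). Marazzi and Yohai [6] used a truncated likelihood for the second step in regression. In the elliptical model, Cuesta-Albertos, Matrán and Mayo-Iscar [2] considered restricted truncated, censored and "smart" likelihood estimators. Their main result, Theorem 3.3 there, states that these are asymptotically normal at rate $n^{1/2}$ for any consistent estimate of the MVE.

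The proof in [2], the only one we know, obtains consistency through a chain of lemmas on eigenvalues and slabs. It then extends an argmax theorem and a linearization lemma of [9] to criteria with a nuisance parameter, and verifies that a class of difference quotients of log-likelihoods is Donsker. Three observations make those steps unnecessary:

- If the model density is multiplied by a free constant, all three estimators maximize the same function. One proof then serves for all of them.
- After dividing the fitted quadratic form by its largest coefficient, Fatou's lemma shows that the estimates stay in a compact set.
- The likelihood equation says that the sample and the fitted measure give the same integral to a certain function. Subtracting its true integral yields the linearization, with the information matrix already in place.

From empirical process theory, the proof needs only the classical maximal inequality for a *fixed* function restricted to ellipsoids.

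Several ideas are borrowed. Splitting a likelihood into conditional and binomial factors is classical (see Sanathanan [7]), and [2] uses it to compare its estimators. The consistency argument follows the scheme of Wald [11], and the balance between the tail of the density and the determinant is taken from [2]. Centering a score at the fitted law is the device behind the "no-bias" condition in Section 25.8 of van der Vaart [8]. Lemma 3.1 below is a standard instance of the principle studied by van der Vaart and Wellner [10].

One hypothesis needs comment. In [2] the contaminating law $Q$ is described as having its support outside the MVE $A$ (before Definition 2.2 and in Remark 2.2 there), but the formal definition only requires $Q(A)=0$. We prove the theorem under the first reading, and in fact under a weaker condition. Under the second reading its assertions on contaminated samples are false, as Example B.1 shows. Our expansion of the estimators remains valid in that case and displays the bias.

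Section 2 presents the model and the common likelihood, Section 3 the asymptotic results, and Section 4 some comments. Appendix A contains the whole proof. Appendix B only examines the hypotheses.

Throughout, $X_1,X_2,\dots$ are independent vectors in $\mathbb R^p$ with law $\mathbb P$, their empirical measure is $P_n$, and $\mathbb G_n=\sqrt n(P_n-\mathbb P)$. The integral of $k$ under a measure $H$ is written $Hk$, the indicator of $B$ is $I_B$, and $|\Sigma|$ is a determinant. Ellipsoids are closed and nondegenerate, estimators are taken to be measurable, and $C$ denotes constants that may change from line to line.

## 2. The model and a common likelihood.

Let $\Theta$ be the set of pairs $\theta=(\mu,\Sigma)$, with $\mu\in\mathbb R^p$ and $\Sigma$ positive definite, regarded as an open subset of a Euclidean space. Put $q_\theta(x)=(x-\mu)^T\Sigma^{-1}(x-\mu)$.

DEFINITION 2.1. The elliptical model consists of the probabilities $\mathbb P_\theta$ with densities $f_\theta=|\Sigma|^{-1/2}g(q_\theta)$, where $g:[0,\infty)\to[0,\infty)$ is nonincreasing. We always assume:

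(G1) $g(t)<g(0)$ for every $t>0$.

(G2′) $g$ is twice continuously differentiable.

(Gp) $t^\gamma g(t)\to0$ as $t\to\infty$, for some $\gamma>p/2$.

These are the hypotheses on $g$ in Theorem 3.3 of [2], with (G1) in an equivalent form. There (Gp) is imposed only for $p>1$. Nothing is lost by imposing it for $p=1$, since otherwise none of the estimators exists (Proposition B.1).

An MVE of $\mathbb P$ is an ellipsoid of least volume among those of probability at least $1/2$.

DEFINITION 2.2 (Gross error model). We always assume that
$$\mathbb P=w_0\mathbb P_{\theta_0}+\pi_0Q,\qquad w_0=1-\pi_0,\qquad 0\le\pi_0<1/2,$$
that $\mathbb P$ has a unique MVE $A$, and that the probability $Q$ satisfies $Q(A)=0$.

LEMMA 2.1. *For some $r>0$ we have $A=\{q_{\theta_0}\le r^2\}$, and $\mathbb P(A)=1/2$. Put $A^\delta=\{q_{\theta_0}\le(r+\delta)^2\}$. Then $f_{\theta_0}>0$ on $K:=A^{\delta_0}$ for some $\delta_0>0$.*

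The data are trimmed with random ellipsoids $A_n$, which we assume to be *consistent*:
$$\varepsilon_n:=\inf\{\delta\in(0,r):A^{-\delta}\subset A_n\subset A^{\delta}\}\to0\quad\text{in probability},$$
where $\inf\varnothing=r$. This holds whenever the parameters of $A_n$ are consistent for those of $A$. In particular it holds for the sample MVE (Proposition B.2).

2.1. *Identifiability.* We enlarge the model by a total mass $w>0$. For $\eta=(\theta,w)$ let
$$h_\eta=wf_\theta,\qquad H_\eta=w\mathbb P_\theta .$$
At $\eta_0=(\theta_0,w_0)$ we write $h_0$ and $H_0$. Thus $\mathbb P=H_0+\pi_0Q$ and $H_0(A)=1/2$.

PROPOSITION 2.1. *If $h_\eta=h_0$ on $A$, then $\eta=\eta_0$.*

2.2. *The estimators.* Let $a_n=P_n(A_n)$. We shall see that $a_n\to1/2$ in probability, so we may suppose that $0<a_n<1$. Define
$$L_n(\eta)=P_n(I_{A_n}\log h_\eta)+(1-a_n)\log\bigl(1-H_\eta(A_n)\bigr),\tag{2.1}$$
with value $-\infty$ if $H_\eta(A_n)\ge1$. Fix $\alpha\in(0,1/2)$. The estimators of [2] are the following.

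- The censored estimator $\hat\theta_{c,n}$ maximizes $L_n(\theta,1)$.
- The smart estimator $\hat\theta_{s,n}$ maximizes $L_n(\theta,1-\pi)$, jointly with $\pi\in[0,1)$.
- The restricted truncated estimator $\hat\theta_{r,n}$ maximizes $T_n(\theta)=P_n\bigl(I_{A_n}\log(f_\theta/\mathbb P_\theta(A_n))\bigr)$ subject to $\mathbb P_\theta(A_n)\ge\alpha$.

The third also maximizes $L_n$. Indeed, with $z=w\mathbb P_\theta(A_n)$,
$$L_n(\theta,w)=T_n(\theta)+a_n\log z+(1-a_n)\log(1-z).$$
The sum of the last two terms is largest at $w=a_n/\mathbb P_\theta(A_n)\le1/\alpha$, and its maximum does not depend on $\theta$.

Hence each estimator is the $\theta$-component of a maximizer $\hat\eta_n$ of $L_n$ over a set $D_n\subset\Theta\times(0,1/\alpha]$. We consider three cases:

| Case | $D_n$ | Contamination |
|---|---|---|
| (r) | $\mathbb P_\theta(A_n)\ge\alpha,\ \ w\le1/\alpha$ | $\pi_0\ge0$ |
| (c) | $w=1$ | $\pi_0=0$ |
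| (s) | $w\le1$ | $\pi_0>0$ |

In case (c), $w$ is frozen at $1$, and gradients, increments and neighborhoods refer to $\theta$ alone.

2.3. *Information matrices.* Let $\dot f$ be the gradient of $f_\theta$ at $\theta_0$, and put
$$F=\mathbb P_{\theta_0}(A)=\frac1{2w_0},\qquad b=\int_A\dot f,\qquad S=\int_A\frac{\dot f\dot f^T}{f_{\theta_0}} .$$
The truncated, censored and gross error information matrices of [2] (see (2.16)–(2.18) and (2.20) there) are
$$\mathcal I_t^{**}=w_0\Bigl(S-\frac{bb^T}{F}\Bigr),\qquad \mathcal I_c=S+\frac{bb^T}{1-F},\qquad \mathcal I_s=\begin{pmatrix}w_0S+2w_0^2bb^T&-2b\\-2b^T&4F^2\end{pmatrix}.$$
The last one refers to the parameter $(\theta,\pi)$. The Schur complement of its entry $4F^2$ is $w_0S-2w_0^2bb^T=\mathcal I_t^{**}$. So $\mathcal I_s$ is nonsingular exactly when $\mathcal I_t^{**}$ is. In that case the $\theta$-block of $\mathcal I_s^{-1}$, which is the matrix (2.19) of [2], equals $(\mathcal I_t^{**})^{-1}$.

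One formula covers all three cases. Let $s_\eta=\nabla_\eta\log h_\eta$, write $s_0=s_{\eta_0}$, and define
$$u=H_0(s_0I_A),\qquad\varphi=(s_0+2u)I_A,\qquad J=H_0(\varphi s_0^T).$$

PROPOSITION 2.2. *The covariance matrix of $\varphi$ under $\mathbb P$ is $J$. In case (c), $J=\mathcal I_c$. In cases (r) and (s), $J$ is $\mathcal I_s$ with the signs of the off-diagonal blocks changed.*

## 3. Asymptotics of the estimators.

3.1. *Consistency.* The first result is deterministic and does not involve $D_n$.

PROPOSITION 3.1. *Let $P_n$ be any probabilities converging weakly to $\mathbb P$, and let $A_n$ be any ellipsoids with $\varepsilon_n\to0$. If $\eta_n\in\Theta\times(0,1/\alpha]$ and $L_n(\eta_n)\ge L_n(\eta_0)$, then $\eta_n\to\eta_0$.*

COROLLARY 3.1. *In each of the three cases, with probability tending to one, $L_n$ attains its maximum on $D_n$ and every maximizer satisfies $\nabla L_n(\hat\eta_n)=0$. Moreover, $\hat\eta_n\to\eta_0$ in probability, and almost surely if $\varepsilon_n\to0$ almost surely.*

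3.2. *Asymptotic distribution.* The randomness of the trimming set is handled by the following lemma.

LEMMA 3.1. *For every bounded Borel function $k$ on $K$,*
$$\mathbb G_n(kI_{A_n})=\mathbb G_n(kI_A)+o_P(1).$$

The sample counterpart of $\varphi$ is
$$\varphi_n=(s_{\hat\eta_n}+c_n)I_{A_n},\qquad c_n=\frac{H_{\hat\eta_n}(s_{\hat\eta_n}I_{A_n})}{1-H_{\hat\eta_n}(A_n)} .$$

PROPOSITION 3.2. *In each of the three cases, $\sup|\varphi_n|=O_P(1)$ and*
$$\bigl(J+o_P(1)\bigr)\sqrt n(\hat\eta_n-\eta_0)=\mathbb G_n\varphi+\sqrt n\,\pi_0Q\varphi_n+o_P(1).\tag{3.1}$$

We can now state the theorem of Cuesta-Albertos, Matrán and Mayo-Iscar.

THEOREM 3.1 (Asymptotic distributions). *In the model of Definitions 2.1 and 2.2, let $A_n$ be any consistent estimator of $A$, and let $\alpha\in(0,1/2)$. Suppose that $\pi_0=0$, or that the support of $Q$ does not meet $A$, or more generally that*
$$\sqrt n\,\pi_0Q(A_n)\to0\quad\text{in probability}.\tag{3.2}$$
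*Then, whenever the information matrix involved is nonsingular:*

1. *$\sqrt n(\hat\theta_{r,n}-\theta_0)$ converges in law to $N(0,(\mathcal I_t^{**})^{-1})$.*
2. *If $\pi_0=0$, then $\sqrt n(\hat\theta_{c,n}-\theta_0)$ converges in law to $N(0,\mathcal I_c^{-1})$.*
3. *If $\pi_0>0$, then $\sqrt n(\hat\theta_{s,n}-\theta_0)$ converges in law to the centered normal distribution whose covariance is the $\theta$-block of $\mathcal I_s^{-1}$.*

## 4. Discussion.

The proof shows why the rate of the initial estimator does not matter. The identity (A.3) below is exact for each realization of $A_n$, so nothing is ever expanded in the parameters of the ellipsoid. The error in $A_n$ enters only through Lemma 3.1, which needs no rate, and through the outliers that $A_n$ captures.

The second effect is absent when the support of $Q$ misses $A$. If only $Q(A)=0$ is assumed, then (3.2) still holds whenever $\varepsilon_n=o_P(n^{-1/4})$ (Proposition B.3), but it may fail for slower estimators.

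The same argument gives the joint limit law $N(0,\mathcal I_s^{-1})$ of the estimates of $\theta_0$ and $\pi_0$ in cases (r) and (s). We have not revisited the breakdown and uniqueness results of [2], on which Theorem 3.1 does not depend.

## APPENDIX A: PROOFS

PROOF OF LEMMA 2.1. Let $A'=\{q_{\theta_0}\le r^2\}$ have the same volume as $A$. The values of $f_{\theta_0}$ on $A'$ are at least as large as its values outside. Hence $\mathbb P(A')\ge H_0(A')\ge H_0(A)=\mathbb P(A)$, and $A'=A$ by uniqueness. If $\mathbb P(A)$ exceeded $1/2$, the radius could be reduced, so $\mathbb P(A)=1/2$.

Thus $\mathbb P_{\theta_0}(A)=1/(2w_0)<1$, and $\mathbb P_{\theta_0}(A^{\delta_0})<1$ for some $\delta_0>0$. As $g$ is nonincreasing, this forces $g((r+\delta_0)^2)>0$. □

PROOF OF PROPOSITION 2.1. By (G1), $h_0$ has a strict maximum at $\mu_0$, whereas $h_\eta$ does not decrease along the segment from $\mu_0$ to $\mu$. Hence $\mu=\mu_0$. Evaluating at $\mu_0$ gives $w|\Sigma|^{-1/2}=w_0|\Sigma_0|^{-1/2}$.

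It follows that $g(t\,v^T\Sigma^{-1}v)=g(t\,v^T\Sigma_0^{-1}v)$ for each $v\neq0$ and all small $t>0$. If the two quadratic forms differed at $v$, we would have $g(t)=g(\rho t)$ for some $\rho\in(0,1)$ and all small $t$. Iterating would give $g(t)=g(0)$, against (G1). So $\Sigma=\Sigma_0$, and then $w=w_0$. □

PROOF OF PROPOSITION 2.2. We have $\mathbb P\varphi=u+2uH_0(A)=2u$. Thus $\varphi-\mathbb P\varphi=s_0$ on $A$, and the covariance is
$$\mathbb P\bigl(\varphi(\varphi-\mathbb P\varphi)^T\bigr)=H_0(\varphi s_0^T)=J=H_0(s_0s_0^TI_A)+2uu^T.$$
In case (c), $s_0=\dot f/f_{\theta_0}$, $u=b$ and $F=1/2$, so $J=S+2bb^T=\mathcal I_c$. In the other cases $s_0=(\dot f/f_{\theta_0},\,1/w_0)$ and $u=(w_0b,\,F)$. The blocks of $J$ are then $w_0S+2w_0^2bb^T$, $\ b+2w_0Fb=2b$ and $F/w_0+2F^2=4F^2$. □

In what follows, $Z_\delta$ is the closure of $A^\delta\setminus A^{-\delta}$. It contains $A_n\triangle A$ when $\varepsilon_n<\delta$, and $\mathbb P(Z_\delta)\downarrow\mathbb P(\partial A)=0$ as $\delta\downarrow0$.

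PROOF OF PROPOSITION 3.1. By the portmanteau theorem, $\limsup P_n(A_n\triangle A)\le\mathbb P(Z_\delta)$ for every $\delta$, so $P_n(A_n\triangle A)\to0$. Since $\mathbb P(\partial A)=0$, it follows that $a_n\to1/2$ and that $P_n(\cdot\mid A_n)$ converges weakly to $\mathbb P(\cdot\mid A)$.

By Skorokhod's representation theorem ([1], Theorem 6.7), there are random vectors $Y_n$ and $Y$ with these laws such that $Y_n\to Y$ a.s. The density of $Y$ is $2h_0I_A$, and $Y_n\in K$ for large $n$. We compare
$$L_n(\eta)=a_nE\log h_\eta(Y_n)+(1-a_n)\log(1-H_\eta(A_n))$$
with
$$L(\eta):=\tfrac12E\log h_\eta(Y)+\tfrac12\log(1-H_\eta(A)).$$
As $\log h_0$ is continuous on $K$, $L_n(\eta_0)$ tends to the finite number $L(\eta_0)$. The second term of $L_n$ is nonpositive, so for large $n$
$$E\log h_{\eta_n}(Y_n)\ge-C.\tag{A.1}$$

*Compactness.* Write $\eta_n=(\mu_n,\Sigma_n,w_n)$. Let $q_n$ be the corresponding polynomial $q_\theta$, and let $M_n$ be the largest absolute value of its coefficients. Hadamard's inequality gives $|\Sigma_n^{-1}|\le M_n^p$, and (Gp) gives $g(t)\le C(1+t)^{-\gamma}$. Hence (A.1) implies
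$$\gamma\,E\log\bigl(1+q_n(Y_n)\bigr)\le C+\frac p2\log M_n.\tag{A.2}$$

Suppose that $M_n\to\infty$ along a subsequence. Along a further one, the coefficients of $q_n/M_n$ converge to those of a nonzero polynomial $R\ge0$. Since $Y$ has a density, $R(Y)>0$ a.s., and so $\log(1+q_n(Y_n))/\log M_n\to1$ a.s. Dividing (A.2) by $\log M_n$ and applying Fatou's lemma, we get $\gamma\le p/2$, a contradiction.

Thus $M_n$ is bounded, and so are $\Sigma_n^{-1}$ and $\Sigma_n^{-1}\mu_n$. Since $h_{\eta_n}\le w_n|\Sigma_n^{-1}|^{1/2}g(0)$, (A.1) keeps the product $w_n|\Sigma_n^{-1}|^{1/2}$ away from zero. Both factors are bounded above, so both stay away from zero. Therefore $\{\eta_n\}$ is relatively compact in $\Theta\times(0,\infty)$.

*The limit.* Let $\eta_n\to\eta$ along a subsequence. The functions $h_{\eta_n}$ are uniformly bounded, $h_{\eta_n}(Y_n)\to h_\eta(Y)$ a.s., and $H_{\eta_n}(A_n)\to H_\eta(A)$. Fatou's lemma gives $L(\eta)\ge\limsup L_n(\eta_n)\ge L(\eta_0)$. Using $\log t\le t-1$,
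$$0\le L(\eta)-L(\eta_0)=\int_Ah_0\log\frac{h_\eta}{h_0}+\frac12\log\frac{1-H_\eta(A)}{1/2}\le\Bigl(H_\eta(A)-\frac12\Bigr)+\Bigl(\frac12-H_\eta(A)\Bigr)=0.$$
Equality forces $h_\eta=h_0$ almost everywhere on $A$, hence everywhere on $A$ by continuity. Proposition 2.1 gives $\eta=\eta_0$. □

PROOF OF COROLLARY 3.1. Every sufficiently small compact neighborhood $V$ of $\eta_0$ lies in $D_n$ once $\varepsilon_n$ is small. This is clear in cases (c) and (s). In case (r) it holds because $\mathbb P_{\theta_0}(A)\ge1/2>\alpha$ and $w_0<1/\alpha$. For small $V$ and $\varepsilon_n$ we also have $h_\eta>0$ on $K$ and $H_\eta(A_n)<1$ for all $\eta\in V$, so $L_n$ is continuously differentiable on $V$.

Proposition 3.1 holds for arbitrary sequences. It therefore says that $\{\eta\in D_n:L_n(\eta)\ge L_n(\eta_0)\}$ lies in the interior of $V$ as soon as $\varepsilon_n$ and the Prokhorov distance from $P_n$ to $\mathbb P$ are small enough. That distance tends to zero a.s. So the maximum over the compact set $V$ is the maximum over $D_n$, and all maximizers are interior to $V$. As $V$ is arbitrarily small, the assertions follow. □

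PROOF OF LEMMA 3.1. We use the maximal inequality for Vapnik–Chervonenkis classes. For every bounded Borel function $m$ on $\mathbb R^p$,
$$E\sup_{B\text{ ellipsoid}}|\mathbb G_n(mI_B)|\le C_p\,(\mathbb Pm^2)^{1/2},$$
where $C_p$ depends only on $p$. This is Theorem 2.14.1 of [9] with envelope $|m|$. Its entropy condition holds by Lemmas 2.6.15 and 2.6.18 and Theorem 2.6.7 there, since ellipsoids are sublevel sets of quadratic polynomials. The supremum may be restricted to ellipsoids with rational parameters, so it is measurable.

Take $\delta<\min(r,\delta_0)$ and $m=kI_{Z_\delta}$. If $\varepsilon_n<\delta$, then $k(I_{A_n}-I_A)=m(I_{A_n}-I_A)$. By Markov's inequality, for $t>0$,
$$\Pr\bigl\{|\mathbb G_n(kI_{A_n})-\mathbb G_n(kI_A)|>t\bigr\}\le\Pr\{\varepsilon_n\ge\delta\}+2C_pt^{-1}\sup|k|\;\mathbb P(Z_\delta)^{1/2}.$$
Let $n\to\infty$ and then $\delta\to0$. □

PROOF OF PROPOSITION 3.2. We work on the events, of probability tending to one, on which $A_n\subset K$ and the likelihood equation $\nabla L_n(\hat\eta_n)=0$ holds. By (2.1), this equation reads $P_n(s_{\hat\eta_n}I_{A_n})=(1-a_n)c_n$, that is, $P_n\varphi_n=c_n$. By the definition of $c_n$, also $H_{\hat\eta_n}\varphi_n=c_n$. Subtracting $H_0\varphi_n=\mathbb P\varphi_n-\pi_0Q\varphi_n$ gives
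$$(H_{\hat\eta_n}-H_0)\varphi_n=(P_n-\mathbb P)\varphi_n+\pi_0Q\varphi_n.\tag{A.3}$$

Put $\Delta_n=\hat\eta_n-\eta_0$, and let $\dot s_0$ be the derivative of $s_\eta$ at $\eta_0$. By consistency and (G2′), we have $c_n=2u+o_P(1)$ and, uniformly on $K$,
$$h_{\hat\eta_n}-h_0=(h_0s_0+o_P(1))^T\Delta_n,\qquad s_{\hat\eta_n}=s_0+(\dot s_0+o_P(1))\Delta_n.$$
In particular, $\sup|\varphi_n|=O_P(1)$ and $\int|\varphi_n-\varphi|=o_P(1)$. The first expansion then shows that the left side of (A.3) is $(J+o_P(1))\Delta_n$.

The second expansion gives
$$\mathbb G_n\varphi_n=\mathbb G_n(s_0I_{A_n})+c_n\mathbb G_nI_{A_n}+\bigl[(P_n-\mathbb P)(\dot s_0I_{A_n})+o_P(1)\bigr]\sqrt n\,\Delta_n.$$
Apply Lemma 3.1 to the constant $1$ and to the entries of $s_0$ and $\dot s_0$. The first two terms add up to $\mathbb G_n\varphi+o_P(1)$, and the bracket is $o_P(1)$. Multiplying (A.3) by $\sqrt n$ and moving the bracket term to the left, we obtain (3.1). □

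PROOF OF THEOREM 3.1. If the support of $Q$ misses the compact set $A$, then $Q(A^\delta)=0$ for some $\delta>0$, so (3.2) holds. Under (3.2) the term $\sqrt n\,\pi_0Q\varphi_n$ is $o_P(1)$, because $|Q\varphi_n|\le Q(A_n)\sup|\varphi_n|$.

By Proposition 2.2 and the central limit theorem, $\mathbb G_n\varphi$ converges in law to $N(0,J)$, and $J$ is nonsingular. Hence (3.1) shows that $\sqrt n(\hat\eta_n-\eta_0)$ converges in law to $N(0,J^{-1})$. In case (c), $J^{-1}=\mathcal I_c^{-1}$. In cases (r) and (s), the $\theta$-block of $J^{-1}$ is that of $\mathcal I_s^{-1}$, namely $(\mathcal I_t^{**})^{-1}$. □

## APPENDIX B: ON THE HYPOTHESES

PROPOSITION B.1. *Let $p=1$, and do not assume (Gp). If one of the three estimators exists for some sample with $0<a_n<1$, then (Gp) holds.*

PROOF. Let $\mu$ be an observation in $A_n$, and take $\Sigma=\sigma^2$ and $w=1$. For small $\sigma$ this point belongs to all three sets $D_n$, since $\mathbb P_\theta(A_n)$ tends to $1$ or $1/2$ as $\sigma\to0$.

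Let $\ell$ be the length of $A_n$ plus one. The density is at least $\sigma^{-1}g(\ell^2/\sigma^2)$ on $A_n$ and on an adjacent interval of length one. The same bound therefore holds for $\mathbb P_\theta(A_n^c)$. Consequently
$$\exp(nL_n)\ge g(0)\,\sigma^{-n}g(\ell^2/\sigma^2)^{n-1}.$$
If $L_n$ has a maximum, the right side is bounded as $\sigma\to0$. Then $g(t)=O(t^{-n/(2n-2)})$, which implies (Gp). □

PROPOSITION B.2. *Let $A_n$ have least volume among the ellipsoids containing at least $k_n$ observations, where $k_n/n\to1/2$. Then $\varepsilon_n\to0$ a.s.*

PROOF. Ellipsoids form a Glivenko–Cantelli class, so $\liminf\mathbb P(A_n)\ge1/2$ a.s. Since $\mathbb P(A^\delta)>1/2$ for every $\delta>0$, also $\limsup\operatorname{vol}(A_n)\le\operatorname{vol}(A)$ a.s.

Now $\liminf H_0(A_n)\ge1/2-\pi_0>0$ and $h_0$ is bounded. Hence $A_n$ eventually meets a fixed large ball in a set of volume bounded away from zero. This bounds its shortest axis from below. The volume bound then bounds its longest axis, and therefore its center. Any limit ellipsoid has volume at most $\operatorname{vol}(A)$ and, being closed, probability at least $1/2$. So it is $A$. □

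PROPOSITION B.3. *Under Definition 2.2, $\pi_0Q(A^\delta)=O(\delta^2)$ as $\delta\downarrow0$. Hence (3.2) holds if $\varepsilon_n=o_P(n^{-1/4})$.*

PROOF. After an affine change of variables, $\mu_0=0$ and $\Sigma_0$ is the identity. Let $e_j$ be a coordinate vector and $t\ne0$. Uniqueness of the MVE gives $\mathbb P(A+te_j)<1/2$, so
$$\pi_0Q(A+te_j)\le H_0(A)-H_0(A+te_j).$$
The right side is an even, twice continuously differentiable function of $t$ vanishing at $0$, so it is $O(t^2)$.

For small $\delta$, the $2p$ balls $A\pm2\sqrt p\,\delta e_j$ cover $A^\delta\setminus A$. Indeed, a point of this shell has a coordinate with $|x_j|\ge r/\sqrt p$. Its squared distance to one of the two corresponding centers is at most $(r+\delta)^2-4r\delta+4p\delta^2\le r^2$. □

EXAMPLE B.1 (The condition $Q(A)=0$ alone is not enough). Take $p=1$, the normal family, $\mathbb P_{\theta_0}=N(0,1)$ and $\pi_0=1/4$. Choose $A=[-r,r]$ with $\mathbb P_{\theta_0}(A)=2/3$, and put $d(t)=2/3-\mathbb P_{\theta_0}(A+t)$. This function is even, increases strictly from $0$ to $2/3$ on $[0,\infty)$, and satisfies $d(t)\sim rf_{\theta_0}(r)t^2$ at $0$.

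Define $Q$ on $(r,\infty)$ by $Q((r,r+t])=\frac32d(t)$. Then $Q(A)=0$ and $\mathbb P(A)=1/2$, while
$$\mathbb P(A+t)\le\tfrac12-\tfrac38d(t)<\tfrac12\qquad\text{for }t\ne0.$$
Hence $A$ is the unique MVE, and Definition 2.2 is satisfied.

Let $A_n$ be any consistent estimator whose right endpoint is at least $r+n^{-1/8}$, for instance $[-r,r+n^{-1/8}]$. Then $\sqrt n\,Q(A_n)\to\infty$ in probability, and $Q\varphi_n=Q(A_n)(\varphi(r)+o_P(1))$.

In cases (r) and (s), the components of $s_0$ are $x$, $(x^2-1)/2$ and $1/w_0$. They are linearly independent on $A$, so $J$ is nonsingular. By symmetry, the first component of $u$ and the off-diagonal entries in the first row of $J$ vanish. Thus (3.1) gives
$$\sqrt n\,\hat\mu_n=\sqrt n\,Q(A_n)\Bigl(\frac{\pi_0r}{J_{11}}+o_P(1)\Bigr)\to\infty\quad\text{in probability}.$$
So items 1 and 3 of Theorem 3.1 both fail if (3.2) is omitted.
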